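\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,cite}

\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bf Continuity of integral kernels for Schr\"odinger\\
operators on manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Br\"uning, Geyler and Pankrashkin proved that the heat kernel, the
Green function and other kernels of a magnetic Schr\"odinger operator
with a singular scalar potential on a manifold of bounded geometry are
continuous (off the diagonal, in the case of the Green function). We
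give a short proof of their theorem in its entirety. All its
assertions follow by the spectral theorem from one weighted $L^2$
estimate for the rows of one power of the resolvent.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A charged quantum particle on a Riemannian manifold $X$ of dimension
$\nu$ is described by the Schr\"odinger operator
\begin{equation}
H_{A,U}=-\Delta_A+U,
\end{equation}
where $A$ is a magnetic and $U$ an electric potential. Trace formulas,
densities of states and point interactions all involve the values of
kernels of functions of $H_{A,U}$ at prescribed points. Such values
make sense once the kernels are known to be continuous, and this needs
a proof when $U$ is singular.

In Euclidean space the question was settled by Simon~\cite{Sim} for
$A=0$, and by Broderix, Hundertmark, Leschke and M\"uller
\cite{BHL,BLM} in the presence of a magnetic field, with the help of
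Brownian motion. For manifolds of bounded geometry and potentials with
$L^p$ singularities, Br\"uning, Geyler and Pankrashkin
\cite[Theorem~21]{BGP} obtained a theorem which covers the heat kernel,
the spectral projections, and the integer and fractional powers of the
resolvent. They write the Lippmann--Schwinger equation for the kernels
themselves. This requires a calculus of singular kernels and a study of
the integrals $\int K_1(x,z)W(z)K_2(z,y)\,dz$. It also requires
$L^p$--$L^q$ and off-diagonal bounds for $e^{-tH_{A,U}}$, which are
obtained from the Dyson--Phillips expansion and from arguments
of~\cite{Sim}. G\"uneysu \cite{Gu1,Gu2} later proved, by Feynman--Kac
formulas, that Schr\"odinger semigroups on vector bundles map $L^2$ to
continuous sections, for wider classes of potentials and manifolds. His
results contain in particular the continuity of eigenfunctions. We know
of no second proof of the whole theorem of~\cite{BGP}.

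The proof given here uses no probability, no estimate for the perturbed
semigroup, and no composition of singular kernels with $U$ beyond
H\"older's inequality. We show that for large $\lambda$
\begin{equation}\label{idea}
(H_{A,U}+\lambda)^{-\nu}f(x)=\langle g_x^\lambda,f\rangle,\qquad
\big\|e^{c\sqrt\lambda\,d(x,\cdot)}g_x^\lambda\big\|_2
\le C\lambda^{-3\nu/4},
\end{equation}
with vectors $g_x^\lambda\in L^2(X)$ depending continuously on $x$. The
estimate comes from a Neumann series. The continuity comes from local
elliptic regularity: once a function $u$ is known to be bounded, $Uu$
is as integrable as $U$. Integrating $g_x^\lambda$ over $\lambda$ then
gives the kernels which are continuous everywhere, and integrating
$\langle g_x^\lambda,g_y^\lambda\rangle$ gives those which are singular
on the diagonal. Apart from textbook functional analysis we quote three
facts: the Gaussian bound for the \emph{free} heat kernel, essential
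self-adjointness for \emph{nonnegative} potentials, and interior
regularity for an operator with \emph{smooth} coefficients. Each of
them has a counterpart among the facts quoted in~\cite{BGP}.

The individual devices are known. Writing a kernel as a scalar product
of two continuous $L^2$-valued functions is the method of
\cite[Section~B.7]{Sim}; it is used in~\cite{BGP} and studied
systematically by Arendt and ter~Elst~\cite{AE}. Exponential weights go
back to Combes and Thomas~\cite{CT} and Davies~\cite{Dav}. The closest
precedent for the estimate in~\eqref{idea} is the work of Cao, Liu,
Yang and Zhang~\cite{CLYZ}. Using a formula from~\cite{AMT}, they derive
Gaussian and H\"older bounds for heat kernels of operators $P(D)+V$ in
$\RR^n$ from weighted $L^2$--$L^\infty$ bounds for a power of the
resolvent. Our contribution is the combination of these devices, in
which only real $\lambda$ occur and every assertion of
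\cite[Theorem~21]{BGP} follows from~\eqref{idea} in a few lines.

Section~\ref{sec1} fixes the setting and states the quoted facts.
Section~\ref{sec2} contains two lemmas on kernels, and
Section~\ref{sec3} the proof of~\eqref{idea}. The main result,
Theorem~\ref{main}, is stated and proved in Section~\ref{sec4}. Some
by-products and the limits of the method are noted in
Section~\ref{sec5}.

\section{Preliminaries}\label{sec1}

\subsection{Geometry}
Let $X$ be a complete connected Riemannian manifold of bounded
geometry: the injectivity radius is positive, and the curvature tensor
is bounded together with each of its covariant derivatives. We write
$\nu$ for the dimension, $d$ for the distance, $dx$ for the Riemannian
measure and $D$ for the diagonal of $X\times X$. Let $H_0=-\Delta$, and
let $P_0(x,y;t)$ be the kernel of $e^{-tH_0}$, which is smooth and
symmetric in $x,y$. Bounded geometry enters only through the following
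standard estimate, see \cite{Gri1,Gri2}; a slightly sharper form is
quoted in~\cite{BGP}.

\begin{thm}\label{heat}
There is $C_0>0$ such that for all $x,y\in X$ and $t>0$
\[
0\le P_0(x,y;t)\le C_0\,t^{-\nu/2}\exp\Big(t-\frac{d(x,y)^2}{5t}\Big),
\qquad \int_X P_0(x,y;t)\,dy\le1 .
\]
\end{thm}

\subsection{Spaces and kernels}
The norm of $L^q(X)$ is $\|\cdot\|_q$, the norm of an operator from
$L^q(X)$ to $L^r(X)$ is $\|\cdot\|_{q,r}$, and $q'$ is the exponent
conjugate to $q$. The scalar product of $L^2(X)$ is antilinear in the
first argument. Constants $C$ may depend on $X$, $A$, $U$ and on fixed
exponents, but never on $x$, $y$ or $\lambda$.

A function $K\in L^1_\loc(X\times X)$ is an \emph{integral kernel} of a
bounded operator $S$ in $L^2(X)$ if
\[
\langle\psi,S\varphi\rangle=\int_{X\times X}
\overline{\psi(x)}K(x,y)\varphi(y)\,dx\,dy,
\qquad \varphi,\psi\in C_0^\infty(X).
\]
Two kernels of $S$ agree a.e., hence at each point of an open set on
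which both are continuous. The kernel is \emph{Carleman} if
$K(x,\cdot)\in L^2(X)$ for a.e.\ $x$. As in~\cite{BGP}, we consider two
further properties:
\begin{description}
\item[(C1)] $x\mapsto\int_X K(x,y)f(y)\,dy$ is continuous for each
$f\in L^2(X)$;
\item[(C2)] $x\mapsto\int_X|K(x,y)|^2\,dy$ is continuous.
\end{description}

We recall Young's inequality. If $T$ is the operator with a symmetric
kernel $K\ge0$ and $1<\sigma<\infty$, then
\begin{equation}\label{young}
\|T\|_{q,r}\le\sup_{x}\|K(x,\cdot)\|_{\sigma'}
\quad\text{for }1\le q\le r\le\infty,\quad
\frac1q-\frac1r=\frac1\sigma .
\end{equation}
(The cases $q=1$ and $r=\infty$ are the inequalities of Minkowski and
H\"older, and the others follow by Riesz--Thorin interpolation.)

\subsection{Schr\"odinger operators}
Let $A$ be a smooth real $1$-form, $\nabla_Au=du+iuA$ and
$H_A=-\Delta_A=\nabla_A^*\nabla_A$. When $H_A+U$ is essentially
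self-adjoint on $C_0^\infty(X)$, its closure is denoted by $H_{A,U}$.
For $\zeta$ in the resolvent set $\res(H_{A,U})$ and $\kappa>0$, let
$R^\kappa(\zeta)$ be the function $\xi\mapsto(\xi-\zeta)^{-\kappa}$ of
$H_{A,U}$, with $\arg(\xi-\zeta)\in(-\pi,\pi]$. This agrees with the
definitions in~\cite{BGP} for integer $\kappa$ and for
$\Re\zeta<\inf\spec(H_{A,U})$. The distributional kernel of
$R^\kappa(\zeta)$ is denoted by $G^{(\kappa)}_{A,U}(x,y;\zeta)$.

The next statement is a special case of \cite[Theorem~1.1]{Shu}.

\begin{thm}\label{esa}
If $0\le V\in L^2_\loc(X)$, then $H_A+V$ is essentially self-adjoint on
$C_0^\infty(X)$.
\end{thm}

We also need interior $L^p$ regularity for elliptic operators with
smooth coefficients \cite[Chapter~XI]{Tay}, combined with the Sobolev
embedding.

\begin{thm}\label{reg}
Let $\max(1,\nu/2)<p<\infty$. If $u$ and the distribution $\Delta_Au$
belong to $L^p_\loc(X)$, then $u\in W^{2,p}_\loc(X)$. In particular,
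$u$ has a representative which is H\"older continuous of order
$\alpha=\min(1/2,\,2-\nu/p)$ on each compact set.
\end{thm}

\subsection{Kato's inequality}
The following domination is classical \cite{Kat,HSU}. We include Kato's
argument, since it is short.

\begin{lem}\label{kato}
If $0\le V\in L^2_\loc(X)$, $\lambda>0$ and $f\in L^2(X)$, then
\[
\big|(H_{A,V}+\lambda)^{-1}f\big|\le(H_0+\lambda)^{-1}|f|
\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Both sides are continuous in $f\in L^2(X)$, so by Theorem~\ref{esa} we
may take $f=(H_A+V+\lambda)\varphi$ with $\varphi\in C_0^\infty(X)$.
Put $\rho=(|\varphi|^2+\varepsilon^2)^{1/2}$, $\varepsilon>0$. Then
$\rho\,d\rho=\Re(\bar\varphi\nabla_A\varphi)$, whence
$|d\rho|\le|\nabla_A\varphi|$, and
\[
\rho\Delta\rho+|d\rho|^2=\tfrac12\Delta|\varphi|^2
=\Re(\bar\varphi\Delta_A\varphi)+|\nabla_A\varphi|^2 .
\]
Therefore $-\rho\Delta\rho\le\Re(\bar\varphi H_A\varphi)
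\le\rho|f|-\lambda|\varphi|^2\le\rho|f|-\lambda\rho(\rho-\varepsilon)$.
Thus the function $\rho-\varepsilon\in C_0^\infty(X)$ satisfies
$(H_0+\lambda)(\rho-\varepsilon)\le|f|$. Apply the positivity
preserving operator $(H_0+\lambda)^{-1}$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Admissible potentials}\label{adm}
Following~\cite{BGP}, we let $\mathcal P(X)$ be the class of real
functions $U$ whose positive and negative parts satisfy
$U_+\in L^{p_0}_\loc(X)$ and $U_-\in\sum_{i=1}^nL^{p_i}(X)$, with some
exponents $p_0,\dots,p_n\in[2,\infty]$ which all exceed $\nu/2$.

Fix $U\in\mathcal P(X)$ and put $p=\min(p_0,\dots,p_n,2\nu)$. Then
$U_-\in L^p(X)+L^\infty(X)$, so the negative part of $U+c$ lies in
$L^p(X)$ for a large constant $c$. Adding a constant to $U$ does not
affect Theorem~\ref{main}. We may therefore assume from now on that
\begin{equation}\label{VW}
\begin{gathered}
U=V-W,\qquad 0\le V\in L^p_\loc(X),\qquad 0\le W\in L^p(X),\\
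2\le p\le2\nu,\qquad p>\nu/2 .
\end{gathered}
\end{equation}

\section{Auxiliary results on kernels}\label{sec2}

We say that a bounded operator $S$ in $L^2(X)$ \emph{has the rows}
$s_x$ if $x\mapsto s_x$ is a bounded, norm continuous map from $X$ to
$L^2(X)$ and, for each $f\in L^2(X)$, $Sf(x)=\langle s_x,f\rangle$
a.e. The range of such an operator consists of bounded continuous
functions.

\begin{lem}\label{rows}
Let $S$ have the rows $s_x$, and let $Q$ be bounded in $L^2(X)$.
\begin{enumerate}
\item[$(1)$] $SQ$ has the rows $Q^*s_x$.
\item[$(2)$] $SQS^*$ has the bounded continuous kernel
$\langle s_x,Qs_y\rangle$.
\item[$(3)$] If $S$ has an integral kernel $K$ which is continuous off
$D$, then $K(x,\cdot)=\overline{s_x}$ a.e.\ for every $x$. Hence $K$ is
a Carleman kernel satisfying \textup{(C1)} and \textup{(C2)}.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is clear. For (2), note that
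$S^*\varphi=\int_X\varphi(y)s_y\,dy$ for $\varphi\in C_0^\infty(X)$, so
that $SQS^*\varphi(x)=\int_X\langle s_x,Qs_y\rangle\varphi(y)\,dy$. For
(3), fix $x_0$ and $\varphi\in C_0^\infty(X\setminus\{x_0\})$. Outside
$\supp\varphi$, the functions $\int_XK(x,y)\varphi(y)\,dy$ and
$\langle s_x,\varphi\rangle$ are continuous and equal a.e. Hence they
agree at $x_0$, and $\varphi$ was arbitrary.
\end{proof}

For $\lambda\ge1$ put $a=a_\lambda=\sqrt{\lambda/(10\nu)}$. Let
$T_\lambda$ be the operator whose kernel is the free Green function
multiplied by an exponential weight:
\[
T_\lambda(x,y)=e^{a\,d(x,y)}\int_0^\infty e^{-\lambda t}P_0(x,y;t)\,dt .
\]

\begin{lem}\label{free}
Let $2\le\sigma\le2\nu$ and $\sigma>\nu/2$. Then for $\lambda\ge1$
\[
\|T_\lambda\|_{q,r}\le C\lambda^{\frac{\nu}{2\sigma}-1},\qquad
1\le q\le r\le\infty,\quad \frac1q-\frac1r=\frac1\sigma .
\]
\end{lem}

\begin{proof}
Abbreviate $d=d(x,y)$ and $P_0=P_0(x,y;t)$. We have
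$(e^{ad}P_0)^{\sigma'}=(e^{\sigma ad}P_0)^{\sigma'/\sigma}P_0$ and
$\sigma ad-d^2/(5t)\le\frac54\sigma^2a^2t$. Hence, by
Theorem~\ref{heat},
\begin{align*}
\big\|e^{a\,d(x,\cdot)}P_0(x,\cdot\,;t)\big\|_{\sigma'}
&\le\sup_y\,(e^{\sigma ad}P_0)^{1/\sigma}\\
&\le Ct^{-\frac{\nu}{2\sigma}}
\exp\Big(\frac t\sigma+\frac54\sigma a^2t\Big)
\le Ct^{-\frac{\nu}{2\sigma}}e^{3\lambda t/4}.
\end{align*}
Multiply by $e^{-\lambda t}$ and integrate over $t$, which is possible
because $\nu<2\sigma$. This gives
$\|T_\lambda(x,\cdot)\|_{\sigma'}\le C\lambda^{\frac{\nu}{2\sigma}-1}$,
and \eqref{young} applies.
\end{proof}

\section{Norm estimates for the resolvent}\label{sec3}

By H\"older's inequality and Lemma~\ref{free} with $\sigma=p$, there is
$\lambda_1\ge1$ such that for all $\lambda\ge\lambda_1$
\begin{equation}\label{small}
\|WT_\lambda\|_{2,2}\le\tfrac12,\qquad
\|T_\lambda W\|_{r,r}\le\tfrac12\quad(2\le r\le\infty).
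\end{equation}
Indeed, both norms are at most $C\lambda^{\frac{\nu}{2p}-1}\|W\|_p$.
The intermediate exponents, with reciprocals $\frac12-\frac1p$ and
$\frac1r+\frac1p$, are admissible since $p\ge2$.

\begin{prop}\label{step}
\begin{enumerate}
\item[$(1)$] $H_A+U$ is essentially self-adjoint on $C_0^\infty(X)$,
and $H:=H_{A,U}$ has its spectrum in $(-\lambda_1,\infty)$.
\item[$(2)$] Let $\lambda\ge\lambda_1$ and
$R_\lambda=(H+\lambda)^{-1}$. Let $w=1$ or $w=e^{-a\,d(x,\cdot)}$ with
some $x\in X$. Then for $f\in L^2(X)$
\[
\|wR_\lambda f\|_r\le C\lambda^{-3/4}\|wf\|_q,\qquad
2\le q\le r\le\infty,\quad\frac1q-\frac1r=\frac1{2\nu}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $B=(H_{A,V}+\lambda)^{-1}$ and $T=T_\lambda$. By the triangle
inequality $w(y)\le e^{a\,d(y,z)}w(z)$, so Lemma~\ref{kato} gives
\begin{equation}\label{dom}
w|Bf|\le T(w|f|),\qquad f\in L^2(X).
\end{equation}

(1) Taking $w=1$ and using \eqref{small}, we get $\|WB\|_{2,2}\le1/2$.
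By the Kato--Rellich theorem \cite[Theorem~X.12]{RS}, $H_{A,V}-W$ is
self-adjoint on the domain of $H_{A,V}$ and has $C_0^\infty(X)$ as a
core. For every $\lambda\ge\lambda_1$ the operator
$H+\lambda=(1-WB)(H_{A,V}+\lambda)$ is invertible, and
$R_\lambda=\sum_{n\ge0}B(WB)^n$.

(2) Applying \eqref{dom} to each factor $B$ in this series, we obtain
\[
w|R_\lambda f|\le\sum_{n\ge0}(TW)^n\,T(w|f|)\quad\text{a.e.}
\]
By \eqref{small}, the $L^r$ norm of the right-hand side is at most
$2\|T\|_{q,r}\|wf\|_q$. Now use Lemma~\ref{free} with $\sigma=2\nu$.
\end{proof}

Put $\lambda_0=\lambda_1+1$ and $L=H+\lambda_0$, so that $L\ge1$. We
can now prove~\eqref{idea}.

\begin{thm}\label{key}
For $\lambda\ge\lambda_0$ the operator $R_\lambda^\nu$ has rows
$g_x^\lambda$. They are norm continuous jointly in $(x,\lambda)$, and
\begin{equation}\label{est}
\big\|e^{a_\lambda d(x,\cdot)}g_x^\lambda\big\|_2\le C\lambda^{-3\nu/4}.
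\end{equation}
\end{thm}

\begin{proof}
Let $f\in L^2(X)$ and $u=R_\lambda^\nu f$. We apply
Proposition~\ref{step}(2) $\nu$ times, along the exponents
$1/q_j=1/2-j/(2\nu)$, $j=0,\dots,\nu$. This gives
\begin{equation}\label{sup}
\|wu\|_\infty\le C\lambda^{-3\nu/4}\|wf\|_2 .
\end{equation}
With $w=1$ we see that $u$ is bounded and, stopping one step earlier,
that $R_\lambda^{\nu-1}f\in L^{2\nu}(X)$. Hence, by \eqref{VW},
\[
-\Delta_Au=R_\lambda^{\nu-1}f-(U+\lambda)u\in L^p_\loc(X)
\]
in the sense of distributions. By Theorem~\ref{reg}, $u$ is H\"older
continuous of order $\alpha$ on compact sets.

In view of \eqref{sup}, $f\mapsto u(x)$ is then a bounded functional
for \emph{every} $x$, so $u(x)=\langle g_x^\lambda,f\rangle$ with some
$g_x^\lambda\in L^2(X)$. For distinct $x,y$ in a compact set, the
vectors $(g_x^\lambda-g_y^\lambda)/d(x,y)^\alpha$ form a weakly bounded
family. By the Banach--Steinhaus theorem the family is norm bounded, so
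$g_x^\lambda$ is norm continuous in $x$. Joint continuity follows from
the identity $g_x^\lambda=(LR_\lambda)^\nu g_x^{\lambda_0}$, because
$LR_\lambda=1+(\lambda_0-\lambda)R_\lambda$ is norm continuous in
$\lambda$.

Finally, take $w=e^{-a\,d(x,\cdot)}$. Since $wu$ is continuous and
$w(x)=1$, \eqref{sup} gives
$|\langle g_x^\lambda,f\rangle|\le C\lambda^{-3\nu/4}\|wf\|_2$. Choose
$f=\chi w^{-2}g_x^\lambda$, where $\chi$ is the indicator function of a
ball, and let the radius tend to infinity. This proves \eqref{est}.
\end{proof}

\section{Continuity of the kernels}\label{sec4}

One lemma on the fractional powers of $L$ precedes the main theorem.

\begin{lem}\label{frac}
\begin{enumerate}
\item[$(1)$] If $\kappa>\nu/4$, then $L^{-\kappa}$ has rows.
\item[$(2)$] If $0<\kappa\le\nu/2$, then $L^{-\kappa}$ has an integral
kernel which is continuous off~$D$.
\end{enumerate}
\end{lem}

\begin{proof}
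Euler's beta integral and the spectral theorem give the familiar
formula
\begin{equation}\label{beta}
L^{-\kappa}=c_{n,\kappa}\int_{\lambda_0}^\infty
(\lambda-\lambda_0)^{n-\kappa-1}R_\lambda^n\,d\lambda,
\qquad 0<\kappa<n,
\end{equation}
where $c_{n,\kappa}=\Gamma(n)/\big(\Gamma(\kappa)\Gamma(n-\kappa)\big)$
and the integral converges in operator norm.

(1) For $\kappa\ge\nu$, apply Lemma~\ref{rows}(1) to
$L^{-\kappa}=R_{\lambda_0}^\nu L^{\nu-\kappa}$. For $\nu/4<\kappa<\nu$
put
\[
h_x=c_{\nu,\kappa}\int_{\lambda_0}^\infty
(\lambda-\lambda_0)^{\nu-\kappa-1}g_x^\lambda\,d\lambda .
\]
By \eqref{est}, the norm of the integrand is majorized by the
integrable function
$C(\lambda-\lambda_0)^{\nu-\kappa-1}\lambda^{-3\nu/4}$. Hence $h_x$ is
bounded and continuous in $x$. By \eqref{beta} with $n=\nu$ and
Fubini's theorem, the $h_x$ are the rows of $L^{-\kappa}$.

(2) By Lemma~\ref{rows}(2), $R_\lambda^{2\nu}$ has the continuous
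kernel $\langle g_x^\lambda,g_y^\lambda\rangle$. Since
$d(x,y)\le d(x,z)+d(z,y)$, the Schwarz inequality and \eqref{est} give,
for $x\ne y$,
\begin{equation}\label{off}
\big|\langle g_x^\lambda,g_y^\lambda\rangle\big|
\le C\lambda^{-3\nu/2}e^{-a_\lambda d(x,y)}
\le C\lambda^{-3\nu/2}\big(\sqrt\lambda\,d(x,y)\big)^{\kappa-\nu}.
\end{equation}
Therefore the integrand in
\begin{equation}\label{green}
K(x,y)=c_{2\nu,\kappa}\int_{\lambda_0}^\infty
(\lambda-\lambda_0)^{2\nu-\kappa-1}
\langle g_x^\lambda,g_y^\lambda\rangle\,d\lambda
\end{equation}
is majorized by $C\lambda^{-1-\kappa/2}d(x,y)^{\kappa-\nu}$. By
dominated convergence, $K$ is continuous off $D$. As $d^{\kappa-\nu}$
is locally integrable on $X\times X$, so is $K$. By \eqref{beta} with
$n=2\nu$ and Fubini's theorem, $K$ is an integral kernel of
$L^{-\kappa}$.
\end{proof}

The following is \cite[Theorem~21]{BGP}, with the items numbered as
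there. In item (3) we do not need the assumption made in~\cite{BGP}
that $\kappa$ is an integer or $\Re\zeta$ is sufficiently negative.

\begin{thm}\label{main}
Let $U\in\mathcal P(X)$.
\begin{enumerate}
\item[$(1)$] The operators $e^{-tH_{A,U}}$, $t>0$, have integral
kernels $P_{A,U}(x,y;t)$ which form a continuous function on
$X\times X\times(0,\infty)$.

\item[$(2)$] The spectral projections of $H_{A,U}$ corresponding to
bounded Borel sets have kernels continuous on $X\times X$.

\item[$(3)$] For all $\kappa>0$ and $\zeta\in\res(H_{A,U})$,
$G^{(\kappa)}_{A,U}(\cdot,\cdot\,;\zeta)$ is an integral kernel
continuous on $(X\times X)\setminus D$. For $\kappa>\nu/4$ it is a
Carleman kernel satisfying \textup{(C1)} and \textup{(C2)}, and the
range of $R^\kappa(\zeta)$ consists of continuous functions.

\item[$(4)$] Let $\kappa>\nu/2$, and let $f$ be a Borel function on
$\spec(H_{A,U})$ with $|f(\xi)|\le b(1+|\xi|)^{-\kappa}$. Then
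$f(H_{A,U})$ has a kernel $F$ continuous on $X\times X$, and
$\sup|F|\le Cb$. For the given operator, $C$ depends on $\kappa$ alone.

\item[$(5)$] For $\kappa>\nu/2$ and $\zeta\in\res(H_{A,U})$,
$G^{(\kappa)}_{A,U}(\cdot,\cdot\,;\zeta)$ is bounded and continuous on
$X\times X$.

\item[$(6)$] The eigenfunctions of $H_{A,U}$ are bounded and
continuous.

\item[$(7)$] Let $k\ge1$ be an integer and $x,y\in X$, with $x\ne y$ if
$k\le\nu/2$. Then $G^{(k)}_{A,U}(x,y;\zeta)$ is holomorphic in
$\zeta\in\res(H_{A,U})$, and its derivative is
$k\,G^{(k+1)}_{A,U}(x,y;\zeta)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (4), on which most of the other items rest.

(4) The operator $Q=L^\kappa f(H)$ has norm at most $Cb$, and
$f(H)=L^{-\kappa/2}QL^{-\kappa/2}$. By Lemma~\ref{frac}(1),
$L^{-\kappa/2}$ has rows $h_x$. By Lemma~\ref{rows}(2), the required
kernel is $F(x,y)=\langle h_x,Qh_y\rangle$.

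(1) In the same way,
$P_{A,U}(x,y;t)=\langle g_x^{\lambda_0},L^{2\nu}e^{-tH}g_y^{\lambda_0}\rangle$.
By the spectral theorem, $L^{2\nu}e^{-tH}$ is norm continuous in $t>0$.

(2) and (5) are special cases of (4).

(3) Put $z=\zeta+\lambda_0$. With the binomial coefficients
$c_j=\binom{-\kappa}{j}(-z)^j$ we have, for $s\in\spec(L)$,
\[
(s-z)^{-\kappa}=\sum_{j=0}^{\nu-1}c_j\,s^{-\kappa-j}+\theta(s),
\qquad \sup_s\,s^{\kappa+\nu}|\theta(s)|<\infty .
\]
For $s>2|z|$ this is the binomial series, and for the remaining $s$ all
terms are bounded. Thus
$R^\kappa(\zeta)=\sum_jc_jL^{-\kappa-j}+\theta(L)$. Each summand has an
integral kernel continuous off $D$, by Lemma~\ref{frac}(2) or by (4).
If $\kappa>\nu/4$, then $R^\kappa(\zeta)=L^{-\kappa}Q$ with a bounded
$Q$. So $R^\kappa(\zeta)$ has rows by Lemmas~\ref{frac}(1)
and~\ref{rows}(1), and Lemma~\ref{rows}(3) gives the remaining claims.

(6) Every eigenfunction lies in the range of
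$L^{-\nu}=R_{\lambda_0}^\nu$, which has rows.

(7) Fix $\zeta_0\in\res(H)$ and put $\delta=\dist(\zeta_0,\spec(H))$.
For $|\zeta-\zeta_0|<\delta$ we have, in operator norm,
\[
R^k(\zeta)=\sum_{j\ge0}\binom{k+j-1}{j}(\zeta-\zeta_0)^jR^{k+j}(\zeta_0).
\]
For $j\ge\nu$ and $\xi\in\spec(H)$,
$|\xi-\zeta_0|^{-k-j}\le b\,\delta^{-j}(1+|\xi|)^{-\nu}$ with $b$
independent of $j$. So (4) gives
$\sup|G^{(k+j)}_{A,U}(\cdot,\cdot\,;\zeta_0)|\le Cb\,\delta^{-j}$.
Hence the tail $j\ge\nu$ of the series of kernels converges uniformly
on $X\times X$, and
\[
G^{(k)}_{A,U}(x,y;\zeta)=\sum_{j\ge0}\binom{k+j-1}{j}
(\zeta-\zeta_0)^j\,G^{(k+j)}_{A,U}(x,y;\zeta_0)
\]
for a.e.\ $(x,y)$. By (3) and (5), both sides are continuous off $D$,
and everywhere if $k>\nu/2$. The equality therefore holds for all the
pairs $(x,y)$ in question. It is a power series expansion at $\zeta_0$
whose linear coefficient is $k\,G^{(k+1)}_{A,U}(x,y;\zeta_0)$.
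\end{proof}

\section{Concluding remarks}\label{sec5}

The proof gives somewhat more than was stated. It applies to any
complete manifold on which the bound of Theorem~\ref{heat} holds. The
rows $g_x^{\lambda_0}$ are locally H\"older continuous in $x$, so the
kernels in items (1) and (2) of Theorem~\ref{main} are locally H\"older
continuous in $(x,y)$. Inserting the first bound of \eqref{off} into
\eqref{green} gives $|K(x,y)|\le C\,d(x,y)^{2\kappa-\nu}$ for
$\kappa<\nu/2$, which is the Euclidean order of the singularity.

The assumption $p>\nu/2$ is used in an essential way twice, in
\eqref{small} and in Theorem~\ref{reg}. The argument as it stands
therefore does not reach general potentials of the Kato class, for
which we refer to \cite{Sim,BHL,Gu2}.

\begin{thebibliography}{99}

\bibitem{AE} W.~Arendt, A.~F.~M.~ter~Elst: \emph{Operators with
continuous kernels}. arXiv:1903.06359.

\bibitem{AMT} P.~Auscher, A.~McIntosh, Ph.~Tchamitchian: \emph{Heat
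kernels of second order complex elliptic operators and applications}.
J.~Funct. Anal. {\bf152} (1998), 22--73.

\bibitem{BHL} K.~Broderix, D.~Hundertmark, H.~Leschke: \emph{Continuity
properties of Schr\"odinger semigroups with magnetic fields}. Rev.
Math. Phys. {\bf12} (2000), 181--225.

\bibitem{BLM} K.~Broderix, H.~Leschke, P.~M\"uller: \emph{Continuous
integral kernels for unbounded Schr\"odinger semigroups and their
spectral projections}. J.~Funct. Anal. {\bf212} (2004), 287--323.

\bibitem{BGP} J.~Br\"uning, V.~Geyler, K.~Pankrashkin: \emph{Continuity
properties of integral kernels associated with Schr\"odinger operators
on manifolds}. Ann. Henri Poincar\'e {\bf8} (2007), 781--816;
arXiv:math-ph/0410042.

\bibitem{CLYZ} J.~Cao, Y.~Liu, D.~Yang, C.~Zhang: \emph{Gaussian
estimates for heat kernels of higher order Schr\"odinger operators with
potentials in generalized Schechter classes}. arXiv:2012.10888.

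\bibitem{CT} J.~M.~Combes, L.~Thomas: \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators}. Commun.
Math. Phys. {\bf34} (1973), 251--270.

\bibitem{Dav} E.~B.~Davies: \emph{Heat kernels and spectral theory}.
Cambridge Univ. Press, 1989.

\bibitem{Gri1} A.~Grigor'yan: \emph{Heat kernel upper bounds on a
complete non-compact manifold}. Rev. Mat. Iberoamericana {\bf10}
(1994), 395--452.

\bibitem{Gri2} A.~Grigor'yan: \emph{Gaussian upper bounds for the heat
kernel on arbitrary manifolds}. J.~Differential Geom. {\bf45} (1997),
33--52.

\bibitem{Gu1} B.~G\"uneysu: \emph{On generalized Schr\"odinger
semigroups}. J.~Funct. Anal. {\bf262} (2012), 4639--4674;
arXiv:1109.0151.

\bibitem{Gu2} B.~G\"uneysu: \emph{Covariant Schr\"odinger semigroups on
Riemannian manifolds}. Birkh\"auser, 2017.

\bibitem{HSU} H.~Hess, R.~Schrader, D.~A.~Uhlenbrock: \emph{Domination
of semigroups and generalization of Kato's inequality}. Duke Math.~J.
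{\bf44} (1977), 893--904.

\bibitem{Kat} T.~Kato: \emph{Schr\"odinger operators with singular
potentials}. Israel J. Math. {\bf13} (1972), 135--148.

\bibitem{RS} M.~Reed, B.~Simon: \emph{Methods of modern mathematical
physics~II: Fourier analysis, self-adjointness}. Academic Press, 1975.

\bibitem{Shu} M.~Shubin: \emph{Essential self-adjointness for
semi-bounded magnetic Schr\"odinger operators on non-compact
manifolds}. J.~Funct. Anal. {\bf186} (2001), 92--116.

\bibitem{Sim} B.~Simon: \emph{Schr\"odinger semigroups}. Bull. Amer.
Math. Soc. (N.S.) {\bf7} (1982), 447--526.

\bibitem{Tay} M.~E.~Taylor: \emph{Pseudodifferential operators}.
Princeton Univ. Press, 1981.

\end{thebibliography}

\end{document}
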